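\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Few directions: one short proof]
  {Functions determining few directions:\newline one short proof for all cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sziklai recently showed that, for even $q$, a function $\F_q\to\F_q$
determining $q/2+1$ directions is additive up to a constant. This
completed the theorem of Blokhuis, Ball, Brouwer, Storme and
Sz\H{o}nyi, and of Ball, on functions determining fewer than $(q+3)/2$
directions. We prove the whole theorem, Sziklai's case included, from
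scratch in four short steps that are the same in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of the prime $p$, and let $f:\F_q\to\F_q$ have graph
$U_f\subset\F_q^2$. The slopes of the lines joining two points of $U_f$
are the \emph{directions determined} by $f$. They form a set
$D_f\subseteq\F_q$, whose size we call $N$. Denote by $s$ the greatest
power of $p$ that divides $|\ell\cap U_f|$ for all lines $\ell$ whose
slope belongs to $D_f$.

\begin{theorem}\label{thm:complete}
Suppose that $N<(q+3)/2$. Then $s\ge2$, the field $\F_q$ contains
$\F_s$, and $f-f(0)$ is linear over $\F_s$. Moreover, either $N=1$ and
$s=q$, or $q/s+1\le N\le(q-1)/(s-1)$.
\end{theorem}

The known proof builds on R\'edei's work~\cite{Redei} and is spread over
three papers. Blokhuis, Ball, Brouwer, Storme and
Sz\H{o}nyi~\cite{BBBSS} dealt with $s\ne2,3$. Using Hasse derivatives,
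Ball~\cite{Ball} added linearity for $s=3$ and the bound $N\ge q/2+1$
for $s=2$. Sziklai~\cite{Sziklai26} supplied the last piece, which
answers a question of Csajb\'ok.

\begin{theorem}\label{thm:main}
If $q\ge4$ is even and $N=q/2+1$, then $f-f(0)$ is additive, that is,
$U_f$ is a coset of an $\F_2$-subspace of $\F_q^2$.
\end{theorem}

We prove Theorem~\ref{thm:complete} directly, assuming no result of
these papers; Theorem~\ref{thm:main} is a special case. The key is to
show at the outset that \emph{parallel lines meeting $U_f$ all meet it
in the same number of points}. This follows by comparing degrees in one
differential identity. It replaces the parity argument
of~\cite{Sziklai26} and the further identity derived there at special
directions. In place of the multiplicities of the roots of the
coefficients of the R\'edei polynomial, we then only need to count the
points of $U_f$ on the lines through one point.

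Several ingredients are borrowed. Step~1 below is classical, as is the
study in Step~3 of the $s$th root of a specialized R\'edei polynomial
and of its derivative; see~\cite{Redei,BBBSS,Ball}. The divisibility
that opens Step~2 was used by Csajb\'ok
\cite[proof of Lemma~2.5]{Csajbok26} for odd $q$ and
$(q+3)/2\le N\le(q+p)/2$; below that range he quotes~\cite{BBBSS,Ball}.
The vector field behind it is also familiar from hyperplane arrangements
over finite fields \cite[Section~9]{Langer}. Comparing the products
\eqref{eq:point} at different points of the graph is likewise an idea
of Csajb\'ok \cite[Lemma~3.5]{Csajbok26}. For $s=2$, the set $E$, the
estimate of its size and the argument on exponents are in
\cite[Steps~3 and~5]{Sziklai26}. What seems to be new is the direct
passage from that divisibility to equal intersection numbers, and the
resulting short route to linearity.

\section{Proof of Theorems~\ref{thm:complete} and~\ref{thm:main}}

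Write $U=U_f$ and $D=D_f$. After a translation, $f(0)=0$. If $N=1$, then
$U$ is a line through the origin and $s=q$, so there is nothing to
prove. Otherwise put $d=N-1$; the hypothesis says that
\[
 1\le d\le q/2.
\]
Let $L_x=X+xY-f(x)$, and define the R\'edei polynomial $R$ and the
polynomial $h\in\F_q[X,Y]$ by
\[
 R(X,Y)=\prod_{x\in\F_q}L_x=X^q-X+h(X,Y).
\]
For $a,y\in\F_q$, the multiplicity of $a$ as a root of $R(X,y)$ counts
the points of $U$ on the line with slope $y$ and intercept $a$. A line
that is vertical or has slope outside $D$ contains exactly one point of
$U$, since the $q$ lines of its parallel class contain at most one
each. The subscripts $X$ and $Y$ indicate partial derivatives.

\smallskip\noindent\emph{Step 1: the degree of $h$.}
The terms of total degree $q$ in $R$ add up to
$\prod_x(X+xY)=X^q-XY^{q-1}$. Hence $h\ne0$, and for $j\ge N\ge2$ the
coefficient of $X^j$ in $h$ has degree at most $q-1-j<q-N$ in $Y$. This
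coefficient vanishes at the $q-N$ elements $y\in\F_q\setminus D$,
because there $R(X,y)=X^q-X$. So it is zero, and
\begin{equation}\label{eq:gap}
 \deg_X h\le d.
\end{equation}

\smallskip\noindent\emph{Step 2: parallel lines.}
Since $(X^q-X)+x(Y^q-Y)=L_x^q-L_x$, the product rule gives
\[
 (X^q-X)R_X+(Y^q-Y)R_Y=R\sum_{x\in\F_q}\bigl(L_x^{q-1}-1\bigr).
\]
As $X^q-X=R-h$ and $R_Y=h_Y$, it follows that $R$ divides
$(Y^q-Y)h_Y-hR_X$. By \eqref{eq:gap} and $R_X=h_X-1$, this polynomial
has $X$-degree at most $2d-1<q$. Therefore
\begin{equation}\label{eq:key}
 (Y^q-Y)\,h_Y=h\,R_X.
\end{equation}
The $X$-degree of the left side is at most that of $h$, and $h\ne0$. So
\emph{$R_X$ does not involve $X$}. It is thus unchanged by the
substitution $X=f(z)-zY$, which annihilates $L_z$, and we get
\begin{equation}\label{eq:point}
 R_X=\prod_{x\ne z}\bigl((x-z)Y-(f(x)-f(z))\bigr)
 \qquad\text{for every }z\in\F_q.
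\end{equation}
The multiplicity of $y$ as a root of this product is the number of other
points of $U$ on the line of slope $y$ through $(z,f(z))$. By
\eqref{eq:point}, it does not depend on $z$. Hence all lines of slope
$y$ that meet $U$ do so in the same number $m(y)$ of points.

These lines partition $U$, so $m(y)$ divides $q$ and is a power of $p$.
Consequently $s=\min_{y\in D}m(y)\ge2$, and $s<q$ because $U$ is not a
line. Counting the other points of $U$ from the origin, we find
\begin{equation}\label{eq:count}
 \sum_{y\in D}\bigl(m(y)-1\bigr)=q-1,
 \qquad\text{whence}\qquad (s-1)N\le q-1.
\end{equation}
This is the upper bound on $N$.

\smallskip\noindent\emph{Step 3: linear projections.}
Let $E=\{y\in D:m(y)=s\}$, which is not empty. For $y\in E$, the set
$A_y=\{f(x)-xy:x\in\F_q\}$ has $q/s$ elements; we show that it is an
$\F_s$-subspace. Put
\[
 Q(X)=\prod_{a\in A_y}(X-a)=X^{q/s}+u(X),
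 \qquad\text{so that}\qquad R(X,y)=Q^s=X^q+u^s.
\]
Then $Q$ divides $Q^s-(X^q-X)=h(X,y)$, say
\begin{equation}\label{eq:QV}
 QV=h(X,y)=X+u^s,\qquad\text{and so}\qquad Q'V+QV'=1.
\end{equation}
In particular $V\ne0$. Now \eqref{eq:gap} gives $\deg u\le d/s$ and
$0\le\deg V\le d-q/s$. Thus $d\ge q/s$, which is the lower bound on $N$.

Since $p$ divides $q/s$, we have $Q'=u'$. Also
$(s+1)d=(s-1)d+2d\le2q$, by \eqref{eq:count} and $d\le q/2$. Hence
\[
 \deg(Q'V)<d/s+d-q/s\le q/s=\deg Q.
\]
So $1-Q'V=QV'$ is a multiple of $Q$ of smaller degree than $Q$, and must
be zero. Then $Q'V=1$, and $V$ is a nonzero constant.

By \eqref{eq:QV}, if a monomial $X^j$ with $j>1$ occurs in $Q$, then
$s\mid j$ and $X^{j/s}$ occurs in $u$, hence in $Q$. As $Q(0)=0$,
induction shows that all exponents in $Q$ are powers of $s$. One of them
is $q/s$, so $\F_s$ is a subfield of $\F_q$. Thus $Q$ defines an
$\F_s$-linear map on $\F_q$, and $A_y$ is its kernel.

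\smallskip\noindent\emph{Step 4: linearity of $f$.}
By Step~3,
\[
 W=\{(x,t)\in\F_q^2:\ t-xy\in A_y\text{ for all }y\in E\}
\]
is an $\F_s$-subspace containing $U$. Suppose that there is a point
$P\in W\setminus U$. Each line through $P$ with slope in $E$ meets $U$,
and so contains $s$ of its points. The $q-d$ lines through $P$ that are
vertical or have slope outside $D$ contain one point of $U$ each. These
points are all distinct, so $s|E|+q-d\le q$, that is, $s|E|\le d$. On
the other hand, $m(y)\ge2s$ for $y\in D\setminus E$, and $sN>q$ by
Step~3. Now \eqref{eq:count} yields
\[
 q+d=\sum_{y\in D}m(y)\ge2sN-s|E|>2q-d,
\]
contrary to $d\le q/2$. Hence $U=W$, and $f$ is $\F_s$-linear. This
proves Theorem~\ref{thm:complete}, and with it Theorem~\ref{thm:main}.
\qed

\smallskip
If only Theorem~\ref{thm:main} is wanted, the middle paragraph of Step~3
can be skipped. Indeed, for $d=q/2$ the bound \eqref{eq:count} forces
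$s=2$, and then $\deg V\le d-q/s=0$.

\section{R\'edei-type blocking sets}

We recall how Theorem~\ref{thm:complete} is applied
in~\cite{Sziklai26}, since that application now has a self-contained
proof too. Let $B$ be a minimal blocking set of $\PG(2,q)$. Assume that
$B$ is \emph{small}, meaning $|B|<3(q+1)/2$, and of \emph{R\'edei type},
meaning $|B\setminus\ell|=q$ for some line $\ell$. Then
$\ell\not\subseteq B$, so we can choose coordinates with $\ell$ at
infinity, the vertical direction outside $B$, and the origin in $B$.
All $q$ vertical lines are blocked, so $B\setminus\ell$ is the graph of
a function $f$ with $f(0)=0$. This graph blocks all affine lines of
slope $y$ precisely when $y\notin D_f$. Hence $B$ contains the blocking
set $U_f\cup D_f$, and equals it by minimality. Thus
$N=|B|-q<(q+3)/2$, and $f$ is $\F_s$-linear. The points of $B$ are
therefore those spanned by the nonzero vectors of the $\F_s$-subspace
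$U_f\times\F_s$ of $\F_q^3$; in other words, $B$ is an
$\F_s$-\emph{linear set}.

\begin{corollary}[\cite{BBBSS,Ball,Sziklai26}]\label{cor:redei}
A minimal blocking set of $\PG(2,q)$ that is small and of R\'edei type
is a linear set over a subfield of $\F_q$.
\end{corollary}

The same statement without the R\'edei condition is Sziklai's Linearity
Conjecture~\cite{Sziklai08}. It is the subject of his
preprint~\cite{SziklaiLC}, whose arguments we have not been able to
compare with ours and do not use.

\end{document}
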